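\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\Pow}{\mathcal P}
\newcommand{\om}{\omega}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Seq}{\operatorname{Seq}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\Sic}{\Sigma^{\mathtt c}}
\newcommand{\ACAp}{\mathsf{ACA}_0^+}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title{The exact strength of a fixed point for the jump of structures}
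\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, over $\ACAp$, that there is a structure with the same degree spectrum as its jump if and only if higher-order arithmetic has an $\om$-model. Thus Montalb\'an's lower bound of $\om$ iterations of the power set is optimal, and a fixed point can be built in Zermelo set theory. We also characterize the co-spectra of fixed points, and show that a fixed point for the $\alpha$th jump takes exactly $\alpha\cdot\om$ iterations of the power set.
\end{abstract}

\maketitle

\section{Introduction}

The jump of a structure is the expansion in which all effectively existential properties of tuples become atomic. Our structures are countable and nonempty, and their languages are computable and relational.

\begin{definition}
Let $\alpha\geq 1$ be a computable ordinal, with a fixed notation. The \emph{$\alpha$th jump} $\A^{(\alpha)}$ of a structure $\A$ is its expansion by relations $K_i$, $i\in\om$, where $K_i$ is defined by the $i$th computable infinitary $\Sigma_\alpha$ formula. We call these formulas $\Sic_\alpha$; see \cite[Chapter 7]{AK00}. The \emph{jump} of $\A$ is $\A'=\A^{(1)}$.
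\end{definition}

Versions of the jump were introduced by Baleva \cite{Bal06}, A.~Soskova and Soskov \cite{SS09}, Montalb\'an \cite{Mon09}, Puzarenko \cite{Puz09} and Stukachev \cite{Stu10}. We use Montalb\'an's.

We compare structures in two ways. The \emph{spectrum} $\Sp(\A)$ is the set of Turing degrees that compute a copy of $\A$. By \cite{SS09,Mon09},
\begin{equation}\label{eq:sp}
\Sp(\A')=\{\mathbf x':\mathbf x\in\Sp(\A)\}.
\end{equation}
Following \cite{Mon13}, we write $\A\leq_I\B$ if $\A$ is \emph{effectively interpretable} in $\B$. This means that $\A$ has an interpretation in $\B$, with finitely many parameters, whose domain is $\Sic_1$ and whose equality and relations are uniformly $\Delta^{\mathtt c}_1$. If $\A\equiv_I\B$, then $\Sp(\A)=\Sp(\B)$.

Unlike the Turing jump, the jump of structures has fixed points. Montalb\'an \cite{Mon13} used $0^\#$ to build a structure with $\A\equiv_I\A'$, and Puzarenko \cite{Puz11} independently obtained a fixed point in $\ZFC$. The $\ZFC$ argument uses about $\om_1^{CK}$ iterations of the power set; see \cite{Mon12} and \cite[Chapter IX]{Mon21} for accounts of these results. In the other direction, Montalb\'an \cite{Mon13} showed in second-order arithmetic that any $\A$ with $\Sp(\A)=\Sp(\A')$ yields an $\om$-model $\cH_\A$ of \emph{higher-order arithmetic}, the theory of $\om,\Pow(\om),\Pow^2(\om),\dots$ with full comprehension. The model consists of the objects of finite type that are coded in every copy of $\A$. So the number of iterations of the power set that are needed lies between $\om$ and about $\om_1^{CK}$. As far as we know, neither bound has been improved.

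\begin{question}
What is the exact strength of the existence of a structure equivalent to its own jump?
\end{question}

Our main theorem answers this question. The base theory $\ACAp$ is $\mathsf{ACA}_0$ together with the statement that every set has an $\om$-jump; see \cite{Sim09}.

\begin{theorem}[$\ACAp$]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item There is a structure $\A$ with $\Sp(\A)=\Sp(\A')$.
\item There is a structure $\A$ with $\A\equiv_I\A'$.
\item Higher-order arithmetic has a countable $\om$-model.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Z}
Zermelo set theory, without replacement or choice, proves that there is a structure $\A$ with $\A\equiv_I\A'$.
\end{corollary}

The new implication is from (3) to (2). Its proof uses neither indiscernibles nor constructible sets. Inside the given model, we iterate the jump of structures along well-orders, taking at each stage a disjoint sum of the jumps of the earlier stages. A condensation argument shows that, for each $n$, the $n$-back-and-forth type of the stages has stabilized by some well-order of the model. Hence, if $\cC$ is the sum taken over all well-orders of the model, adding $\cC'$ to it as a new component changes no finite back-and-forth type. The structures
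\[
\cC,\quad \cC\oplus\cC',\quad \cC\oplus(\cC\oplus\cC')',\quad\dots
\]
then form a chain, and its union satisfies $\A\cong\cC\oplus\A'$. This last step is the usual construction of a fixed point of a functor \cite{Ada74}. The condensation argument is modeled on G\"odel's, and waiting for an invariant iteration to repeat itself is in the spirit of Friedman's Borel diagonalization theorems \cite{Fri81}.

The construction also gives control over $\cH_\A$.

\begin{theorem}\label{thm:realize}
Let $M$ be a countable $\om$-model of higher-order arithmetic and let $k\in\om$. There is a structure $\A\equiv_I\A'$ such that $\cH_\A\subseteq M$, and $\cH_\A$ and $M$ have the same objects of type $\Pow^n(\om)$ for all $n\leq k$. If every type can be well-ordered in $M$, we can get $\cH_\A=M$.
\end{theorem}

The \emph{co-spectrum} of a structure is the collection of subsets of $\om$ that are computable in all its copies.

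\begin{corollary}\label{cor:cosp}
The co-spectra of the structures with $\Sp(\A)=\Sp(\A')$ are exactly the second-order parts of the countable $\om$-models of higher-order arithmetic. A sentence holds in $\cH_\A$ for all such $\A$ if and only if it holds in all countable $\om$-models of higher-order arithmetic.
\end{corollary}

Longer iterations of the power set correspond to transfinite jumps. To say this precisely we use cumulative models.

\begin{definition}
Let $\lambda$ be a countable limit ordinal. A \emph{$\lambda$-universe} is a countable transitive set $M$, with $V_\om\subseteq M\subseteq V_{\om+\lambda}$, which satisfies $\Delta_0$-separation and has $M_\xi=M\cap V_{\om+\xi}$ as an element for every $\xi<\lambda$.
\end{definition}

An $\om$-universe is the same thing as a countable $\om$-model of higher-order arithmetic; see Subsection \ref{ss:universes}.

\begin{theorem}[$\ATR$]\label{thm:alpha}
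For every computable ordinal $\alpha\geq1$, the following are equivalent.
\begin{enumerate}
\item There is a structure $\A$ with $\Sp(\A)=\Sp(\A^{(\alpha)})$.
\item There is a structure $\A$ with $\A\equiv_I\A^{(\alpha)}$.
\item There is an $(\alpha\cdot\om)$-universe.
\end{enumerate}
\end{theorem}

We prove Theorems \ref{thm:main} and \ref{thm:alpha} together. Section \ref{se:fixed} shows that (3) implies (2), and Section \ref{se:coding} shows that (1) implies (3). The idea of Section \ref{se:coding}, to read the model off the generic copies of $\A$, is Montalb\'an's. We give a different argument, which works at transfinite levels and, for $\alpha=1$, within $\ACAp$. We do not know whether $\ACAp$ can be lowered to $\mathsf{ACA}_0$, or whether the well-orderings are needed in the last sentence of Theorem \ref{thm:realize}.

\section{Building the fixed point}\label{se:fixed}

From now on we fix $\alpha$ and let $\lambda=\alpha\cdot\om$. The ordinals below $\lambda$ are closed under addition, and under $\xi\mapsto n\xi=n\cdot\xi$ for finite $n$. The letters $\xi$ and $\eta$ range over these ordinals. For Theorem \ref{thm:main} we have $\alpha=1$ and $\lambda=\om$, so $\xi$ and $\eta$ are natural numbers. We argue informally, and return to the base theories in Subsection \ref{ss:base}.

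\subsection{Background on universes}\label{ss:universes}

An $\om$-model of higher-order arithmetic is a sequence $\cE^0=\om$, $\cE^{n+1}\subseteq\Pow(\cE^n)$, such that every subset of $\cE^n$ definable with parameters in the many-sorted structure $(\cE^0,\cE^1,\dots;+,\times,\in)$ belongs to $\cE^{n+1}$. Ackermann's bijection $\om\to V_\om$ induces bijections $\Pow^n(\om)\to V_{\om+n}$. Let $M_n$ be the image of $\cE^n$. The inclusion $V_{\om+n}\subseteq V_{\om+n+1}$ corresponds to the map $\iota_n$, where $\iota_0(m)$ is the set of positions of the ones in the binary expansion of $m$, and $\iota_{n+1}(x)=\{\iota_n(y):y\in x\}$. By induction and comprehension, $\iota_n$ is definable in the model, and $x\in\cE^n$ if and only if $\iota_n(x)\in\cE^{n+1}$. So $M_n=M_{n+1}\cap V_{\om+n}$, and if the model is countable then $\bigcup_nM_n$ is an $\om$-universe. The same bijections turn an $\om$-universe into an $\om$-model. We identify the two notions.

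Let $M$ be a $\lambda$-universe. It contains the ordinals below $\om+\lambda$, and it is closed under pairs, unions, products, $x\mapsto x^{<\om}$, and $x\mapsto\Pow^M(x)=\Pow(x)\cap M$. An \emph{$M$-well-order} is a linear order $W\in M$ in which every nonempty subset that belongs to $M$ has a least element. It need not be well-founded. We write $W\upto w$ for the part of $W$ strictly below $w$.

The usual proofs of the following facts use only power set and $\Delta_0$-separation. A recursion along an $M$-well-order has a unique solution in $M$, provided that its step is $\Delta_0$ in parameters and its values lie in a set of $M$ given in advance. Any two $M$-well-orders are comparable by a map in $M$. Finally, we have Hartogs' lemma, in the following form.

\begin{lemma}\label{le:hartogs}
For each $I\in M$ there is an $M$-well-order $\Theta$ such that every $M$-well-order which is the image of a subset of $I$ under a map in $M$ is isomorphic in $M$ to some $\Theta\upto\theta$.
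\end{lemma}
\begin{proof}
By taking preimages of points, such an order is isomorphic to an $M$-well-order of a subset of $\Pow^M(I)$. Let $\Theta$ be the set of isomorphism classes of the latter orders, formed in $M$ and ordered by length.
\end{proof}

\subsection{Background on back-and-forth relations}

For a finite tuple $\bar b$ in a structure $\B$, let $\mathrm{at}^\B(\bar b)\subseteq\om$ be the set of codes of all the atomic formulas true of $\bar b$. This set determines the length of $\bar b$. Define
\[
\tp^\B_\xi(\bar b)=\big\langle\, \mathrm{at}^\B(\bar b),\ \{\langle\eta,\tp^\B_\eta(\bar b\bar d)\rangle:\eta<\xi,\ \bar d\in B^{<\om}\}\,\big\rangle .
\]
Write $(\B,\bar b)\sim_\xi(\cC,\bar c)$ if $\tp^\B_\xi(\bar b)=\tp^\cC_\xi(\bar c)$. So the two tuples have the same atomic type and, for each $\eta<\xi$, every extension of either one is $\sim_\eta$ to an extension of the other. The relation $\sim_\xi$ implies $\sim_\eta$ for $\eta<\xi$, and it passes to corresponding subtuples. We omit empty tuples from the notation. We write $\B\prec_\xi\cC$ if $\B$ is a substructure of $\cC$ and $(\B,\bar b)\sim_\xi(\cC,\bar b)$ for all $\bar b\in B^{<\om}$.

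Counting ranks gives $\tp^\B_\xi(\bar b)\in V_{\om+5\xi+3}$. Therefore, if $\B$ belongs to a $\lambda$-universe $M$, the recursion up to any $\xi<\lambda$ can be carried out in $M$, with values in $M_{5\xi+3}$. By induction it gives the true types.

Fix a computable relational language $L$ with infinitely many symbols of each positive arity, and a new binary symbol $E$. The \emph{sum} $\bigoplus_i\B_i$ of a family of $L$-structures is their disjoint union, with $E$ the equivalence relation whose classes are the \emph{components} $\B_i$. No relation holds of a tuple that meets two components. If $\cC$ is a sum and $\B$ is an $L$-structure, then $\cC\oplus\B$ is $\cC$ with $\B$ added as one more component.

For an $(L\cup\{E\})$-structure $\B$, let $J(\B)$ be $\B^{(\alpha)}$ made into an $L$-structure by a fixed computable, arity-preserving bijection between the two languages. (Sentences are given a dummy variable.) Note that $J(\B)$ has the same domain as $\B$. Satisfaction for $\Sic_\alpha$ formulas is defined by a recursion of length $\alpha+1$ whose values are subsets of $\om\times B^{<\om}$. So a $\lambda$-universe is closed under $J$ and computes it correctly.

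\begin{lemma}\label{le:bf}
\leavevmode
\begin{enumerate}
\item[(a)] If $(\B,\bar b)\sim_{\alpha+\xi}(\cC,\bar c)$, then $(J(\B),\bar b)\sim_\xi(J(\cC),\bar c)$. Hence $\B\prec_{\alpha+\xi}\cC$ implies $J(\B)\prec_\xi J(\cC)$.
\item[(b)] Let $\B$ be a substructure of $\cC$. Suppose that for all $\eta<\xi$, $\bar b\in B^{<\om}$ and $\bar d\in C^{<\om}$ there is $\bar e\in B^{<\om}$ with $\tp^\cC_\eta(\bar b\bar e)=\tp^\cC_\eta(\bar b\bar d)$. Then $\B\prec_\xi\cC$.
\item[(c)] If $\B_0\prec_\xi\B_1\prec_\xi\cdots$, then $\B_k\prec_\xi\bigcup_l\B_l$ for every $k$.
\item[(d)] If $\cC$ is a sum and $\B_0\prec_\xi\B_1$, then $\cC\oplus\B_0\prec_\xi\cC\oplus\B_1$.
\item[(e)] Let $\B$ consist of some of the components of a sum $\cC$. If each remaining component is $\sim_\xi$ to infinitely many components of $\B$, then $\B\prec_\xi\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By induction on $\beta$, tuples that are $\sim_\beta$ satisfy the same infinitary $\Sigma_\beta$ formulas. Taking $\beta=\alpha$ gives the agreement of atomic types in the jumps. The rest follows by induction on $\xi$, since $\eta<\xi$ implies $\alpha+\eta<\alpha+\xi$.

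(b) By induction, $\B\prec_\eta\cC$ for all $\eta<\xi$. So a tuple from $\B$ can be answered by itself, and a tuple $\bar d$ from $\cC$ by the given $\bar e$.

(c) Assume the claim for all $\eta<\xi$. A tuple $\bar d$ from the union lies in some $\B_l$ with $l\geq k$, and $\B_k\prec_\xi\B_l$ supplies the tuple $\bar e$ required in (b).

For (d) and (e), consider tuples $\bar x$ and $\bar y$ of the same length in two sums. Suppose that a bijection between the sets of components sends the component of each $x_i$ to that of $y_i$, and that matched components, with the corresponding (possibly empty) subtuples, are $\sim_\xi$. Then $\bar x$ and $\bar y$ are $\sim_\xi$ in the sums. This follows by induction on $\xi$, answering a new tuple in each component separately. Part (d) is now immediate. In (e), each $\sim_\xi$-class either contains the same components of $\B$ as of $\cC$, or contains a countable infinity of each. So, for any tuple from $\B$, there is a $\sim_\xi$-preserving bijection of components that fixes those which meet the tuple.
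\end{proof}

\subsection{Sums that absorb their jump}

The next lemma turns an approximate fixed point into an exact one.

\begin{lemma}\label{le:absorb}
Let $\cC$ be a sum such that, for every $\xi<\lambda$, infinitely many components of $\cC$ are $\sim_\xi J(\cC)$. Then there is a structure $\A$ such that
\[
\A\cong\cC\oplus J(\A),
\]
and $\A\sim_\xi\cC$ for all $\xi<\lambda$.
\end{lemma}
\begin{proof}
Identify the domain $C$ of $\cC$ with $C\times\{0\}$. For an $(L\cup\{E\})$-structure $\B$ whose domain is contained in $C\times\om$, let $F(\B)=\cC\oplus J(\B)$, where the new component is moved off $C\times\{0\}$ by the shift $(c,n)\mapsto(c,n+1)$. Let $\A_0=\cC$ and $\A_{k+1}=F(\A_k)$. The domain of $\A_k$ is $C\times\{0,\dots,k\}$.

We claim that $\A_k\prec_\xi\A_{k+1}$ for all $\xi<\lambda$. For $k=0$ this is Lemma \ref{le:bf}(e). Suppose that it holds for $k$, and let $\xi<\lambda$. Since $\alpha+\xi<\lambda$, we have $\A_k\prec_{\alpha+\xi}\A_{k+1}$. Parts (a) and (d) give $F(\A_k)\prec_\xi F(\A_{k+1})$, which proves the claim.

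Let $\A=\bigcup_k\A_k$. By part (c), $\A_k\prec_\xi\A$ for all $k$ and all $\xi<\lambda$. In particular $\cC\sim_\xi\A$. By part (a), each $J(\A_k)$ is a substructure of $J(\A)$, so $J(\A)=\bigcup_kJ(\A_k)$. Hence $F(\A)=\bigcup_kF(\A_k)=\A$.
\end{proof}

\subsection{A jump hierarchy of structures}

Fix a $\lambda$-universe $M$ and an $L$-structure $\cS\in M$, with domain $S$. To each $M$-well-order $W$ we assign a sum $\cS_W\in M$ such that
\begin{equation}\label{eq:hier}
\cS_W=\cS\oplus\bigoplus_{w\in W,\ i\in\om}J(\cS_{W\upto w}).
\end{equation}
We specify the domains first. Let $\Seq(W)$ be the set of pairs $(t,s)$ where $s\in S$ and $t=\langle(w_1,i_1),\dots,(w_r,i_r)\rangle$ is a finite sequence from $W\times\om$ with $w_1>\dots>w_r$. The domain of $\cS_W$ is $\Seq(W)$. The pairs with $t$ empty carry the component $\cS$. The pairs in which $t$ begins with $(w,i)$ are identified with $\Seq(W\upto w)$ by deleting that entry, and they carry the component indexed by $(w,i)$.

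The diagrams of all the $\cS_{W\upto w}$ are thus subsets of the single set $\om\times\Seq(W)^{<\om}$. So the recursion \eqref{eq:hier} has a unique solution in $M$. By uniqueness, orders that are isomorphic in $M$ give isomorphic structures.

\begin{lemma}[Condensation]\label{le:cond}
For every $\xi<\lambda$ there is an $M$-well-order $\Theta$ such that, for every $M$-well-order $W$, we have $\cS_W\sim_\xi\cS_{\Theta\upto\theta}$ for some $\theta\in\Theta$.
\end{lemma}
\begin{proof}
We may assume that $\xi\geq\alpha$. Fix $W$. All the sets below are formed in $M$. Add a point $\infty$ above $W$, so that $W\upto\infty=W$, and abbreviate $\cS_{W\upto w}$ to $\cS_w$. Well-order $W^{<\om}$ first by length and then lexicographically.

Let $w\in W\cup\{\infty\}$, let $\bar b$ be a tuple from $\cS_w$, let $\eta<\xi$, and let $\tau\in M_{5\xi+3}$. Suppose that $\tp_\eta^{\cS_w}(\bar b\bar d)=\tau$ for some $\bar d$. Let $u(w,\bar b,\eta,\tau)$ be the least member of $W^{<\om}$ which, for some such $\bar d$, lists all the points of $W$ occurring in $\bar d$. If there is no such $\bar d$, leave it undefined. We choose only points of $W$, so no well-ordering of $S$ is needed.

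A tuple from $\Seq(W)$ can be written as $\pi(\bar v)$, where $\bar v$ lists the points of $W$ occurring in it, and the \emph{pattern} $\pi$ is obtained by replacing each point by its position in $\bar v$. For all $\pi,\eta,\tau$ and $l\in\om$, consider the two partial operations on $W$ that take $l$th entries:
\[
(w,\bar v)\mapsto u(w,\pi(\bar v),\eta,\tau)_l
\qquad\text{and}\qquad
\bar v\mapsto u(\infty,\pi(\bar v),\eta,\tau)_l .
\]
Operations of the second kind may have no arguments. The symbols for all these operations form a set in $M$ that depends on $S$ and $\xi$, but not on $W$. So does the set $I$ of closed terms in these symbols. Let $X\subseteq W$ be the set of values of the closed terms that are defined. Then $X$ is closed under the operations, and evaluation maps a subset of $I$ onto $X$.

For $w\in X\cup\{\infty\}$, let $\B_w$ be the substructure of $\cS_w$ with domain $\Seq(X\upto w)$. By the closure of $X$ and Lemma \ref{le:bf}(b), $\B_w\prec_\xi\cS_w$. Since $\xi\geq\alpha$, Lemma \ref{le:bf}(a) shows that $J(\B_w)$ is the restriction of $J(\cS_w)$ to $\Seq(X\upto w)$. Restricting \eqref{eq:hier}, we get
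\[
\B_w=\cS\oplus\bigoplus_{v\in X\upto w,\ i\in\om}J(\B_v)\qquad\text{for all }w\in X\cup\{\infty\}.
\]
The sequence of the $\B_w$ belongs to $M$ and solves the recursion along $X$. By uniqueness, $\cS_X=\B_\infty\prec_\xi\cS_W$. The order $\Theta$ that Lemma \ref{le:hartogs} gives for $I$ does not depend on $W$, and $X$ is isomorphic in $M$ to some $\Theta\upto\theta$.
\end{proof}

\subsection{The fixed-point structure}

\begin{theorem}\label{thm:build}
Let $M$ be a $\lambda$-universe and let $\cS\in M$ be an $L$-structure. There is a sum $\A$ such that:
\begin{enumerate}
\item[(i)] $J(\A)$ and $\cS$ are isomorphic to components of $\A$;
\item[(ii)] for every $\xi<\lambda$ there is $\B\in M$ with $\A\sim_\xi\B$.
\end{enumerate}
If every set in $M$ carries an $M$-well-order, we can also arrange that every $L$-structure in $M$ is isomorphic to a component of $\A$.
\end{theorem}
\begin{proof}
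Outside $M$, form the countable structure
\[
\cC=\cS\oplus\bigoplus_{W,\ i\in\om}J(\cS_W),
\]
where $W$ ranges over all $M$-well-orders. Given $\xi<\lambda$, let $\Theta(\xi)$ be the order that Lemma \ref{le:cond} provides for $\alpha+\xi$. By \eqref{eq:hier}, we can regard $\cS_{\Theta(\xi)}$ as consisting of some of the components of $\cC$, including $\cS$. By Lemma \ref{le:bf}(a), each $J(\cS_W)$ is $\sim_\xi$ to some $J(\cS_{\Theta(\xi)\upto\theta})$, which occurs infinitely often in $\cS_{\Theta(\xi)}$. So Lemma \ref{le:bf}(e) gives
\[
\cC\sim_\xi\cS_{\Theta(\xi)}\in M\qquad\text{for every }\xi<\lambda.
\]
Using this at $\alpha+\xi$, we get $J(\cC)\sim_\xi J(\cS_{\Theta(\alpha+\xi)})$, and the latter structure occurs infinitely often in $\cC$. Lemma \ref{le:absorb} now gives a structure $\A$ satisfying (i) and (ii).

For the last statement, let $\cC$ instead be the sum of $\om$ copies of each $L$-structure in $M$. Fix $\xi\geq1$. Given an $L$-structure $\B\in M$, well-order $B^{<\om}$ in $M$. For each $\eta<\xi$ and $\tau\in M_{5\xi+3}$, consider the partial operations that send $\bar b$ to the entries of the least $\bar d$ with $\tp^\B_\eta(\bar b\bar d)=\tau$. By Lemma \ref{le:bf}(b), the values of the closed terms form a $\prec_\xi$-substructure of $\B$. The set $I$ of closed terms depends only on $\xi$, and the substructure is isomorphic in $M$ to one whose domain is contained in $\Pow^M(I)$. Let $\cC_\xi$ be the sum of $\om$ copies of each $L$-structure in $M$ with such a domain. Then $\cC_\xi\in M$, and $\cC_\xi\sim_\xi\cC$ by Lemma \ref{le:bf}(e). Hence $J(\cC)\sim_\xi J(\cC_{\alpha+\xi})$, which occurs infinitely often in $\cC$, and Lemma \ref{le:absorb} applies again.
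\end{proof}

A component of $\A$ is defined by the atomic formula $E(x,a)$ for a parameter $a$, and its relations are atomic relations of $\A$. So (i) gives $\A^{(\alpha)}\leq_I\A$. The reverse reduction is trivial. This proves that (3) implies (2) in Theorems \ref{thm:main} and \ref{thm:alpha}. We noted in the introduction that (2) implies (1).

\section{Coding iterated power sets}\label{se:coding}

\subsection{Background on generic enumerations}

Let $j(X)$ be the standard complete $\Sigma^0_\alpha(X)$ set, so that $j(X)=X'$ when $\alpha=1$. Let $j^k$ be the $k$th iterate of $j$. We write $\Sigma^0_{<\lambda}$ for ``$\Sigma^0_\eta$ for some $\eta<\lambda$.'' A set is $\Sigma^0_{<\lambda}(X)$ if and only if it is computable in some $j^k(X)$.

Given a structure $\A$ and $g\in A^\om$, let $D_\A(g)\in2^\om$ be the pullback along $g$ of the atomic diagram of $\A$, including equality. If $g$ is onto, as comeagerly many $g$ are, then $D_\A(g)$ computes a copy of $\A$. We carry a Cohen real along with the enumeration: for $z=(g,h)$ in $\Omega_\A=A^\om\times\om^\om$, let $D_\A(z)=D_\A(g)\oplus h$. A \emph{condition} is a pair $p=(\bar a,\sigma)\in A^{<\om}\times\om^{<\om}$, and $[p]$ is the set of all $z$ extending it. We say that $p$ \emph{forces} a property of $z$ if the property holds on a comeager subset of $[p]$.

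We use two standard consequences of the definability of forcing; see \cite{AKMS89,Chi90} and \cite[Chapter 10]{AK00}.

\begin{enumerate}
\item[(G1)] Let $R(X,z,n)$ be a $\Sigma^0_{<\lambda}$ relation, and suppose that $A\subseteq\om$. The set of $(p,n)$ such that $p$ forces $R(X,z,n)$ is $\Sigma^0_{<\lambda}(X\oplus\A)$, uniformly in $X$ and $\A$. Moreover, there is a $k$, depending only on $R$, such that $j^k(X\oplus\A)$ computes, uniformly in such $(p,n)$, a point $z\in[p]$ with $R(X,z,n)$.
\item[(G2)] For comeagerly many $z\in\Omega_\A$, we have $j(D_\A(z))\leq_TD_{\A^{(\alpha)}}(z)$.
\end{enumerate}

The point in (G1) is built by meeting the dense sets that decide the subformulas of $R$. For (G2), write ``$n\in j(D_\A(z))$'' as an effective disjunction of $\Pi^0_{<\alpha}$ statements. When $\alpha=1$ these are finite computations, and here we say that a condition forces one if it contains the information used. Both ``$(\bar a,\sigma)$ forces some disjunct'' and ``some extension of $(\bar a,\sigma)$ forces some disjunct'' are $\Sic_\alpha$ properties of $\bar a$, uniformly in $\sigma$ and $n$. So $D_{\A^{(\alpha)}}(z)$ can search for an initial segment of $z$ that has the first property or fails the second. For generic $z$ the search halts, and it decides correctly whether $n\in j(D_\A(z))$.

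\subsection{The model $\cG_\A$}

Let $\#\colon V_\om\to\om$ be Ackermann's numbering. For a partial function $c\colon\om^{<\om}\to\om$, let $c_i(s)=c(i^\frown s)$.

\begin{definition}
We define ``$c$ \emph{codes} $x$'' by recursion on the rank of $x$. If $x\in V_\om$, it means that $c(\emptyset)=1+\#x$. If $x\notin V_\om$, it means that $c(\emptyset)=0$, every $c_i$ codes an element of $x$, and every element of $x$ is coded by some $c_i$. An oracle $X$ \emph{computes a code} for $x$ if some partial function $\Phi_e^X$ codes $x$.
\end{definition}

A function codes at most one set. Write $c\approx_\xi d$ if $c$ and $d$ code the same element of $V_{\om+\xi}$. Then $c\approx_0d$ says that $c(\emptyset)=d(\emptyset)>0$, and at limits we take unions. At successors, $c\approx_{\xi+1}d$ holds if and only if either $c\approx_0d$, or the following three conditions hold:
\begin{itemize}
\item $c(\emptyset)=d(\emptyset)=0$;
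\item $\forall i\,\exists l\,(c_i\approx_\xi d_l)$ and $\forall l\,\exists i\,(c_i\approx_\xi d_l)$;
\item the set $\{c_i(\emptyset):i\in\om\}$ is infinite or contains $0$.
\end{itemize}
By effective transfinite recursion, $\Phi_e^X\approx_\xi\Phi_{e'}^Y$ is a $\Sigma^0_{2\xi+1}$ relation of $X,Y,e,e'$.

\begin{definition}
Let $\cG^k_\A$ be the set of all $x\in V_{\om+\lambda}$ such that $j^k(D_\A(z))$ computes a code for $x$ for nonmeagerly many $z\in\Omega_\A$. Let $\cG_\A=\cG_\A^0$.
\end{definition}

These sets depend only on the isomorphism type of $\A$. They are transitive, include $V_\om$, and increase with $k$. By the Baire property, a set $x\in V_{\om+\lambda}$ is in $\cG_\A$ if and only if there are $p$ and $e$ such that $p$ forces that $\Phi_e^{D_\A(z)}$ codes $x$. In particular $\cG_\A$ is countable.

We can replace ``nonmeagerly'' by ``comeagerly'' in the definition. Indeed, the degree of $D_\A(g,h)$ does not change if we permute finitely many coordinates of $g$, or apply permutations of $\om$ to finitely many values of $h$. These maps generate a topologically transitive group of homeomorphisms of $\Omega_\A$, so the zero--one law \cite[Theorem 8.46]{Kec95} applies.

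The first lemma provides power sets, at the cost of finitely many applications of $j$. It holds for every structure $\A$.

\begin{lemma}\label{le:power}
For every $\xi<\lambda$ there is a $k$ such that, for every copy $\B$ of $\A$, $j^k(\B)$ computes a code for $\cG_\A\cap V_{\om+\xi}$. In particular, $\cG_\A\cap V_{\om+\xi}\in\cG^k_\A$.
\end{lemma}
\begin{proof}
We use the familiar test for a name to have a fixed value, which is to compare its values at two independent generics. Let $R(z,p,e)$ say that
\[
\Phi_e^{D_\B(z)}\approx_\xi\Phi_e^{D_\B(z')}\quad\text{for comeagerly many }z'\in[p].
\]
Call $(p,e)$ \emph{stable} if $p$ forces $R(z,p,e)$. By two applications of (G1), there is a $k$, independent of $\B$, such that $j^k(\B)$ lists the stable pairs and uniformly computes, for each of them, a point $z_{p,e}$ with $R(z_{p,e},p,e)$.

For a stable pair, $\Phi_e^{D_\B(z_{p,e})}$ codes some $x\in V_{\om+\xi}$, and $p$ forces that $\Phi_e^{D_\B(z)}$ codes this same $x$. So $x\in\cG_\A$. Conversely, let $x\in\cG_\A\cap V_{\om+\xi}$, and let $p$ force that $\Phi_e^{D_\B(z)}$ codes $x$. Then $(p,e)$ is stable, and $\Phi_e^{D_\B(z_{p,e})}$ codes $x$. Thus $j^k(\B)$ lists codes for exactly the elements of $\cG_\A\cap V_{\om+\xi}$. Since this set is infinite, the list gives a code for it.
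\end{proof}

For a fixed point, the extra applications of $j$ can be removed.

\begin{lemma}\label{le:collapse}
If every copy of $\A$ computes a copy of $\A^{(\alpha)}$, then $\cG_\A^{k+1}=\cG_\A^k$ for every $k$.
\end{lemma}
\begin{proof}
Let $x\in\cG_\A^{k+1}$, and let $g_0\in A^\om$ be onto. By hypothesis, $D_\A(g_0)$ computes $D_{\A^{(\alpha)}}(f)$ for some onto $f\in A^\om$. Given $h_0\in\om^\om$, split it as $h_0=u\oplus h$ and put $z=(f\circ u,h)$. The map $h_0\mapsto z$ is continuous and open, so preimages of comeager sets are comeager. Hence, for comeagerly many $h_0$, the oracle $j^{k+1}(D_\A(z))$ computes a code for $x$ and, by (G2),
\[
j(D_\A(z))\leq_TD_{\A^{(\alpha)}}(z)\leq_TD_{\A^{(\alpha)}}(f)\oplus h_0\leq_TD_\A(g_0,h_0).
\]
For these $h_0$, the oracle $j^k(D_\A(g_0,h_0))$ computes a code for $x$. This is a Borel property of $(g_0,h_0)$, and comeagerly many $g_0$ are onto. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kec95}, $x\in\cG^k_\A$.
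\end{proof}

\begin{theorem}\label{thm:lower}
If $\Sp(\A)=\Sp(\A^{(\alpha)})$, then $\cG_\A$ is a $\lambda$-universe.
\end{theorem}
\begin{proof}
By Lemmas \ref{le:power} and \ref{le:collapse}, the transitive set $N=\cG_\A\cap V_{\om+\xi}$ belongs to $\cG_\A$ for every $\xi<\lambda$. For $\Delta_0$-separation, it is enough to show that $\cG_\A$ contains each $y\subseteq N$ that is definable over $(N,\in)$ with parameters. We may assume that $y\notin V_\om$.

Suppose that $X$ computes a code $c$ for $N$. Equality and membership between the sets coded by $c_i$ and $c_l$ are $\Sigma^0_{<\lambda}(X)$ relations of $i$ and $l$. So the set of $i$ such that $c_i$ codes an element of $y$ is computable in $j^k(X)$, for some $k$ depending only on $\xi$ and the formula defining $y$. Listing these $c_i$ gives a code for $y$. Thus $y\in\cG^k_\A=\cG_\A$.
\end{proof}

This proves that (1) implies (3) in Theorems \ref{thm:main} and \ref{thm:alpha}.

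\subsection{The models that occur}

\begin{lemma}\label{le:inside}
Let $M$ be a $\lambda$-universe. Suppose that for every $\eta<\lambda$ there is $\B\in M$ with $\A\sim_\eta\B$. Then $\cG_\A\subseteq M$.
\end{lemma}
\begin{proof}
For any structure $\B$, let $F_\B(p,e,y)$ say that $p$ forces that $\Phi_e^{D_\B(z)}$ codes $y$. Let $e_i$ be an index, computed from $e$ and $i$, such that $\Phi^X_{e_i}=(\Phi^X_e)_i$ for all $X$. For $y\in V_\om$, $F_\B(p,e,y)$ holds if and only if the conditions that contain a computation $\Phi_e(\emptyset)=1+\#y$ are dense among the extensions of $p$. For countable $y\notin V_\om$, it holds if and only if all of the following sets are dense among the extensions of $p$:
\begin{itemize}
\item the set of conditions that contain a computation $\Phi_e(\emptyset)=0$;
\item for each $i$, the set $\{q:\exists y'\in y\ F_\B(q,e_i,y')\}$;
\item for each $y'\in y$, the set $\{q:\exists i\ F_\B(q,e_i,y')\}$.
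\end{itemize}
This recursion has two consequences. First, if $\B\in M$, then the restriction of $F_\B$ to $y\in M_\xi$ belongs to $M$. Second, for $y\in M_\xi$, the truth of $F_\B((\bar b,\sigma),e,y)$ depends only on $\sigma$, $e$, $y$ and $\tp^\B_{2\xi+2}(\bar b)$. The latter follows by induction on $\xi$, since a statement of density uses two quantifiers over tuples.

We show by induction on $\xi$ that $\cG_\A\cap V_{\om+\xi}\subseteq M_\xi$. Only the successor step needs an argument. Let $x\in\cG_\A\cap V_{\om+\xi+1}$ with $x\notin V_\om$. By transitivity and the induction hypothesis, $x\subseteq M_\xi$. Let $(\bar a,\sigma)$ force that $\Phi_e^{D_\A(z)}$ codes $x$. Then
\[
x=\{y\in M_\xi:\exists i\ \exists q\supseteq(\bar a,\sigma)\ F_\A(q,e_i,y)\}.
\]
Choose $\B\in M$ with $\A\sim_{2\xi+4}\B$, and then $\bar b$ with $(\A,\bar a)\sim_{2\xi+3}(\B,\bar b)$. By the second consequence, the displayed equation stays true with $\B,\bar b$ in place of $\A,\bar a$. By the first, $x\in M$.
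\end{proof}

For the rest of this subsection let $\alpha=1$, and suppose that $\Sp(\A)=\Sp(\A')$. By \eqref{eq:sp}, for every $k$, each copy of $\A$ computes the $k$th Turing jump of another copy. In cumulative form, Montalb\'an's model is
\[
\cH_\A=\{x\in V_{\om+\om}:\text{every copy of $\A$ computes a code for }x\}.
\]
(In \cite{Mon13} the codes are c.e.\ subsets of $\om^n$. Once the empty set is allowed at every type, either kind of code can be converted to the other with a number of jumps that depends only on the type, so the choice makes no difference.) Clearly $\cH_\A\subseteq\cG_\A$, and Lemma \ref{le:power} gives the reverse inclusion. So $\cH_\A=\cG_\A$.

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Let $\cS^k\in M$ be the structure $(M_k,\in)$, with a unary predicate for $V_\om$ and one for each singleton $\{x\}$ with $x\in V_\om$. Regard it as an $L$-structure whose other relations are empty. A copy of $\cS^k$ computes codes for all the elements of $M_k$: it recognizes the elements of $V_\om$ from the predicates, and it lists the members of any other element.

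Apply Theorem \ref{thm:build} to $M$ and $\cS^k$. The resulting structure satisfies $\A\equiv_I\A'$, and each of its copies computes a copy of $\cS^k$. Together with Lemma \ref{le:inside}, this gives
\[
M_k\subseteq\cH_\A=\cG_\A\subseteq M.
\]
If every type can be well-ordered in $M$, the last part of Theorem \ref{thm:build} gives a single $\A$ that works for all $k$, and then $\cH_\A=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cosp}]
The subsets of $\om$ in $\cH_\A$ are those that are c.e.\ in every copy of $\A$. Since $\cH_\A$ is a model of higher-order arithmetic, they are closed under complements, and so they form the co-spectrum of $\A$. The first statement now follows from Theorem \ref{thm:realize} with $k=1$. The second follows from the same theorem, because a sentence mentions only finitely many types.
\end{proof}

\subsection{The base theories}\label{ss:base}

It remains to check that the equivalences were proved in $\ACAp$ for $\alpha=1$, and in $\ATR$ in general. In either case every set $X$ has a $\lambda$-jump $X^{(\lambda)}=\bigoplus_kj^k(X)$, and we have induction along $\om$ and along $\lambda$ for arithmetical formulas with set parameters. A $\lambda$-universe is presented as an extensional relation on a subset of $\om$, together with its rank function.

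In Section \ref{se:fixed}, the elementary diagram of $M$ is computable in $M^{(\om)}$. Hence the list of $M$-well-orders, the map $W\mapsto\cS_W$ and the sum $\cC$ exist. Recursion along $M$-well-orders takes place only inside $M$. The sequence $(\A_k)$ in Lemma \ref{le:absorb} is computable in $\cC^{(\lambda)}$. Outside $M$ we need only the relations $\sim_\xi$, and not the types themselves. For any sequence of structures, their $\alpha$th jumps and the relations $\sim_\xi$, $\xi<\lambda$, between their tuples are uniformly computable in the $\lambda$-jump of the sequence. Every induction made outside $M$ is on a statement arithmetical in these sets.

In the proof of Theorem \ref{thm:lower}, sets are handled through their codes, and statements about category are read as statements about forcing. The forcing relation for statements that are $\Sigma^0_{<\lambda}$ in a parameter $X$ is computable in $X^{(\lambda)}$. So generics over $X$ exist through every condition, and forcing equals truth for them. In Lemma \ref{le:collapse}, given a code $c$ for $x$, we take $g_0$ generic over $\A\oplus c$, obtain $f$ from one use of the hypothesis, and take $h_0$ generic over $\A\oplus c\oplus g_0\oplus f$. The appeal to the Kuratowski--Ulam theorem becomes the fact that $(g_0,h_0)$ is then generic over $\A\oplus c$. The statement ``the set coded by $c$ belongs to $\cG^k_\A$'' is arithmetical in $k$ and $(\A\oplus c)^{(\lambda)}$. So the descent from $\cG^k_\A$ to $\cG^0_\A$ uses only arithmetical induction. This is why we used Lemma \ref{le:collapse}: iterating the hypothesis directly, to get a sequence of copies of $\A$, would call for $\Sigma^1_1$-induction. Finally, $\cG_\A$ is presented by the codes listed in Lemma \ref{le:power}, for all $\xi<\lambda$, modulo the relations $\approx_\xi$. This presentation is arithmetical in the $\lambda$-jump of the diagram of $\A$.

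This completes the proofs of Theorems \ref{thm:main} and \ref{thm:alpha}.

\begin{proof}[Proof of Corollary \ref{cor:Z}]
Work in Zermelo set theory. By induction on $n$, each structure $(\om,\Pow(\om),\dots,\Pow^n(\om))$ exists, and it has a satisfaction relation. A sentence or proof of higher-order arithmetic mentions only finitely many types. So full separation gives the set $T$ of true sentences of this language, and $T$ is consistent and deductively closed. It contains the axioms of higher-order arithmetic, and it contains $\forall n\,\varphi(n)$ whenever it contains every numerical instance of $\varphi$. By the omitting types theorem \cite[Section 2.2]{CK90}, which needs no choice for a countable language, $T$ has a countable $\om$-model. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{AKMS89}

\bibitem[Ad\'a74]{Ada74}
J.~Ad\'amek.
Free algebras and automata realizations in the language of categories.
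\emph{Comment. Math. Univ. Carolinae}, 15:589--602, 1974.

\bibitem[AK00]{AK00}
C.~J. Ash and J.~Knight.
\emph{Computable Structures and the Hyperarithmetical Hierarchy}.
Elsevier, 2000.

\bibitem[AKMS89]{AKMS89}
C.~Ash, J.~Knight, M.~Manasse, and T.~Slaman.
Generic copies of countable structures.
\emph{Ann. Pure Appl. Logic}, 42(3):195--205, 1989.

\bibitem[Bal06]{Bal06}
V.~Baleva.
The jump operation for structure degrees.
\emph{Arch. Math. Logic}, 45(3):249--265, 2006.

\bibitem[Chi90]{Chi90}
J.~Chisholm.
Effective model theory vs.\ recursive model theory.
\emph{J. Symbolic Logic}, 55(3):1168--1191, 1990.

\bibitem[CK90]{CK90}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}.
North-Holland, third edition, 1990.

\bibitem[Fri81]{Fri81}
H.~Friedman.
On the necessary use of abstract set theory.
\emph{Adv. Math.}, 41(3):209--280, 1981.

\bibitem[Kec95]{Kec95}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
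Springer, 1995.

\bibitem[Mon09]{Mon09}
A.~Montalb\'an.
Notes on the jump of a structure.
In \emph{Mathematical Theory and Computational Practice}, pages 372--378. Springer, 2009.

\bibitem[Mon12]{Mon12}
A.~Montalb\'an.
Rice sequences of relations.
\emph{Philos. Trans. Roy. Soc. A}, 370:3464--3487, 2012.

\bibitem[Mon13]{Mon13}
A.~Montalb\'an.
A fixed point for the jump operator on structures.
\emph{J. Symbolic Logic}, 78(2):425--438, 2013. arXiv:1106.0908.

\bibitem[Mon21]{Mon21}
A.~Montalb\'an.
\emph{Computable Structure Theory: Within the Arithmetic}.
Cambridge University Press, 2021.

\bibitem[Puz09]{Puz09}
V.~G. Puzarenko.
On a certain reducibility on admissible sets.
\emph{Sibirsk. Mat. Zh.}, 50(2):415--429, 2009.

\bibitem[Puz11]{Puz11}
V.~G. Puzarenko.
Fixed points for the jump operator.
\emph{Algebra i Logika}, 50(5):615--646, 2011.

\bibitem[Sim09]{Sim09}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
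Cambridge University Press, second edition, 2009.

\bibitem[SS09]{SS09}
A.~A. Soskova and I.~N. Soskov.
A jump inversion theorem for the degree spectra.
\emph{J. Logic Comput.}, 19(1):199--215, 2009.

\bibitem[Stu10]{Stu10}
A.~I. Stukachev.
A jump inversion theorem for the semilattices of Sigma-degrees.
\emph{Siberian Adv. Math.}, 20(1):68--74, 2010.

\end{thebibliography}

\end{document}
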